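\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[chapter]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\bar{\mathcal W}}
\newcommand{\X}{\mathcal X}
\newcommand{\h}{\mathcal H}
\newcommand{\T}{\mathcal T}
\renewcommand{\d}{\delta}
\renewcommand{\k}{\kappa}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}

\title{A Short Proof that Coalescing Nonsimple Random Walks Converge to the Brownian Web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

Sun showed in his 2005 thesis that coalescing nonsimple random walks on $\Z$, started from all
points of space-time, converge to the Brownian web when their increments have a finite fifth
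moment. We give a short and elementary proof, which treats discrete and continuous time together.
One chaining inequality bounds the oscillation of all the walks at once. It then follows that the
whole system is close, in the Hausdorff metric, to finitely many of its paths. No convergence
criterion, duality or overshoot estimate is used, and the four conditions verified in the thesis
are recovered afterwards. By changing a single moment bound, we also show that convergence holds
if and only if the increment $Y$ satisfies $\P(|Y|>R)=o(R^{-3})$.

\chapter{Introduction and Results}

Coalescing Brownian motions issued from all points of the line, and later of the plane, were
introduced by Arratia~\cite{A} and studied further by T\'oth and Werner~\cite{TW}. Fontes, Isopi,
Newman and Ravishankar~\cite{FINR} realized the system as a random compact set of paths, the
Brownian web, and proved that it is the scaling limit of coalescing simple random walks. Nonsimple
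walks are harder, because they can jump over each other without merging, so that a few paths no
longer confine all the others. This case was settled under a fifth moment assumption in Sun's
thesis~\cite{Sun} and in the paper of Newman, Ravishankar and Sun~\cite{NRS}. Belhaouari,
Mountford, Sun and Valle~\cite{BMSV} reduced the assumption to a moment of order $3+\e$ by a
multiscale proof of tightness, which was taken up again in~\cite{SSY}. Berestycki, Garban and
Sen~\cite{BGS} need only a finite variance, but they work in a coarser topology, where tightness
is automatic.

The shortest earlier route to the theorem that we know of has four parts (see~\cite{NRS,BMSV}
and~\cite[Section 6]{SSS}). One proves convergence for finitely many walks. One proves tightness,
either by making a walk cross four others or by iterating over a hierarchy of boxes. One bounds
the density of every subsequential limit, with the sharp constant. Finally one applies a theorem
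that characterizes the Brownian web by this density.

Here the last two parts are replaced by a union bound for the walks themselves
(Lemma~\ref{lem:finite}), and the second by one inequality between $L^4$ norms
(Lemma~\ref{lem:modulus}). The first part is deduced from the tail of the meeting time of two
walks, without the overshoot analysis of~\cite{Sun}. Besides textbook facts about martingales and
weak convergence~\cite{Bi}, the only result we quote is the one that defines the Brownian web.

Several of the ideas are borrowed. Balancing the decay of the density against the displacement of
a walk over dyadic time scales is the idea of~\cite{BMSV}. We carry it out in the manner of
Kolmogorov's continuity theorem. That only finitely many walks remain in a bounded region after a
short time is already exploited in~\cite{Sun,NRS}, and it is the basis of the invariance principle
in~\cite{BGS}. The estimates of Chapter~\ref{ch:rw} are classical (see~\cite{Sp} for
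Lemma~\ref{lem:meet}, and~\cite{BG,Sun} for Lemma~\ref{lem:density}). We prove them all.

\section{Coalescing random walks}

Throughout, $Y$ is the increment of an irreducible aperiodic random walk on $\Z$, with $\E[Y]=0$
and $\E[Y^2]=\s^2<\infty$. In continuous time we assume, as in~\cite{Sun}, that $\P(Y=0)=0$.

We work directly on the rescaled lattice $\Z_\d=(\d/\s)\Z$, where $0<\d\le1$. Every site has a
clock. In the \emph{discrete time} model each clock rings at the times $\d^2\Z$. In the
\emph{continuous time} model the clocks are independent Poisson processes of rate $\d^{-2}$. Each
ring carries an independent copy of $\d Y/\s$. For $z=(x,s)\in\Z_\d\times\R$, the \emph{walk}
$\pi^z$ is the right continuous step function that starts from $x$ at time $s$ and, whenever the
clock at its current site rings at a time later than $s$, jumps by the amount that the ring
carries. Note that $s$ is an arbitrary real number in both models. Walks move independently until
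they meet, and agree afterwards. Let $\G_\d$ be the set of all walks.

The theorem concerns the interpolated paths of~\cite{Sun}. A ring at $(x,t)$ that sends $x$ to $y$
defines a line \emph{segment} with \emph{end sites} $x$ and $y$, as follows.
\begin{itemize}
\item In discrete time the segment joins $(x,t-\d^2)$ to $(y,t)$. The path $\k^{x,s}$ starts at
$(x,\d^2\lfloor s/\d^2\rfloor)$ and follows the segments.
\item In continuous time it joins $(x,t)$ to $(y,t')$, where $t'$ is the first ring at $y$ after
$t$. The path $\k^{x,s}$ stays at $x$ from time $s$ until the first ring at $x$ after $s$, and then
follows the segments. From each ring there also starts an \emph{extra path}, which follows the
segments without waiting.
\end{itemize}
In either model, $\X_\d$ is the closure of the set of all these paths in the metric $d$ defined
below. For a general $z=(x,s)\in\R^2$ we put $\pi^z=\pi^{[x],s}$ and $\k^z=\k^{[x],s}$, where
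$[x]$ is a site of $\Z_\d$ nearest to $x$.

\section{Brownian web}

For $x,y\in[-\infty,\infty]$ let
\[
r(x,y)=|\tanh x-\tanh y|.
\]
A path $f$ has a starting time $s_f\in[-\infty,\infty]$ and takes values in $[-\infty,\infty]$.
\emph{We always set $f(t)=f(s_f)$ for $t<s_f$.} Following~\cite{FINR}, let $\Pi$ be the space of
paths for which $\tanh f(t)/(1+|t|)$ is continuous, with the metric
\[
d(f,g)=r(s_f,s_g)\vee\sup_t\frac{r(f(t),g(t))}{1+|t|}.
\]
Let $\h$ be the space of compact subsets of $\Pi$, with the Hausdorff metric $d_\h$. Both spaces
are complete and separable. We use the same formulas for step functions and for sets of paths that
are not compact. The triangle inequality still holds, and taking closures does not change $d_\h$.

For $T\ge1$ let $s^T$ be the point of $[-T,T]$ nearest to $s$. Since $1-\tanh T\le 1/T$,
\begin{equation}\label{eq:d}
d(f,g)\le \frac2T+|s_f^T-s_g^T|+\sup_{|t|\le T}r(f(t),g(t)).
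\end{equation}

\begin{teo}[{\cite[Theorem 2.1]{FINR}}]\label{teo:web}
There is an $\h$-valued random variable $\W$, the Brownian web, whose law is determined by the
following properties. For each fixed $z\in\R^2$, almost surely exactly one path $W^z\in\W$ starts
at $z$. For fixed $z_1,\dots,z_m$, the paths $W^{z_i}$ are coalescing standard Brownian motions.
For each fixed countable dense $\mathcal D\subset\R^2$, almost surely $\W$ is the closure of
$\{W^z:z\in\mathcal D\}$.
\end{teo}

\section{Convergence criteria and main result}

The main theorem of~\cite{Sun} asserts convergence together with four conditions, which we recall.
\begin{itemize}
\item[$(I_1)$] One can select paths $\theta_\d^z\in\X_\d$, $z\in\R^2$, such that for any
$z_1,\dots,z_m$ in a countable dense set, $(\theta_\d^{z_i})_{i\le m}$ converges in law to
coalescing Brownian motions started from the $z_i$.

\item[$(T_1)$] Let $A_{t,u}(x_0,t_0)$ be the set of $K\in\h$ in which some path visits
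$[x_0-u,x_0+u]\times[t_0,t_0+t]$ and later $\{x_0\pm17u\}\times[t_0,t_0+2t]$. For all $u,L,T>0$,
\[
\limsup_{\d\to0}\sup_{|x_0|\le L,\,|t_0|\le T}\P\big(\X_\d\in A_{t,u}(x_0,t_0)\big)=o(t)
\quad\text{as }t\to0.
\]

\item[$(B_1')$] Let $\mathcal N$ be the set of positions at time $t_0+t$ of the paths in $\X_\d$
that visit $[a-\e,a+\e]\times\{t_0\}$. For every $\beta>0$,
\[
\lim_{\e\to0}\limsup_{\d\to0}\sup_{t>\beta}\sup_{a,t_0\in\R}\P(|\mathcal N|>1)=0.
\]

\item[$(E_1)$] For $t>0$, count the points of $(a,b)$ that are occupied at time $t_0+t$ by paths
visiting $\R\times\{t_0\}$. For any subsequential limit of $\X_\d$, the mean of this number is at
most its mean for $\W$.
\end{itemize}

\begin{teo}\label{teo:main}
Suppose that $\E[Y^4]<\infty$, which holds in particular if $\E[|Y|^5]<\infty$. Then, in discrete
and in continuous time, $\X_\d$ converges in distribution to $\W$ in $(\h,d_\h)$ as $\d\to0$.
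Moreover $(I_1)$, $(T_1)$, $(B_1')$ and $(E_1)$ hold.
\end{teo}

Chapter~\ref{ch:rw} contains three estimates on the walks, and Chapter~\ref{ch:proof} deduces the
theorem from them. Chapter~\ref{ch:further}, which is not needed for Theorem~\ref{teo:main},
finds the exact condition on $Y$.

\chapter{Random Walk Estimates}\label{ch:rw}

The letters $C$ and $c$ stand for positive constants that depend only on the law of $Y$ and may
change from line to line. Every statement applies to both models. Until Chapter~\ref{ch:further}
we assume $\E[Y^4]<\infty$.

\begin{lem}\label{lem:meet}
Start walks at time $s$ from all sites in an interval of length $\eta$. The probability that they
have not all merged by time $s+h$ is at most $C\eta/\sqrt h$.
\end{lem}

\begin{proof}
There are at most $\s\eta/\d$ pairs of neighboring sites, so it is enough to prove the bound
$C\d/\sqrt h$ for one pair. Until the two walks meet, their difference in lattice units is a
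symmetric irreducible random walk $D$ of finite variance, started at $1$. In discrete time its
step is the difference of two independent copies of $Y$ (irreducibility comes from aperiodicity),
and it makes $N\ge\lfloor h/\d^2\rfloor$ steps. In continuous time its step is $\pm Y$, and the
number $N$ of steps is an independent Poisson variable of mean $2h/\d^2$. In both cases
$\E[(N+1)^{-1}]\le\d^2/h$. By Jensen's inequality it therefore suffices to show that
\begin{equation}\label{eq:avoid}
\P_1(D_1,\dots,D_n\ne0)\le C/\sqrt{n+1}.
\end{equation}

By symmetry and the inequalities of Chebyshev and Cauchy--Schwarz,
$\P_0(D_{2k}=0)=\sum_x\P_0(D_k=x)^2\ge c/\sqrt{k+1}$. Let $q_n=\P_0(D_1,\dots,D_n\neq0)$.
Decomposing at the last zero up to time $n$ gives
\[
1=\sum_{k=0}^n\P_0(D_k=0)\,q_{n-k}\ge c\,q_n\sqrt{n+1}.
\]
The walk can go from $0$ to $1$ without revisiting $0$, so the left side of (\ref{eq:avoid}) is at
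most $Cq_n$.
\end{proof}

Define
\[
\xi^h_t=\{\pi^{x,t-h}(t):x\in\Z_\d\}.
\]
Every walk whose age at time $t$ is at least $h$ is then at a site of $\xi_t^h$. This set depends
only on the rings up to time $t$, so \emph{it is independent of the walks started at time $t$.}

\begin{lem}\label{lem:density}
For all $y\in\Z_\d$, $t\in\R$ and $h>0$, we have $\P(y\in\xi_t^h)\le C\d/\sqrt h$.
\end{lem}

\begin{proof}
Write $X(x)=\pi^{x,t-h}(t)$. By translation invariance $\{x:X(x)=y\}$ has expected size $1$, so
almost surely it is empty or has a largest element. Hence
\begin{align*}
\P(y\in\xi^h_t)&\le\sum_x\P\big(X(x)=y\ne X(x+\d/\s)\big)\\
&=\sum_x\P\big(X(0)=y-x\ne X(\d/\s)\big)=\P\big(X(0)\ne X(\d/\s)\big),
\end{align*}
and Lemma~\ref{lem:meet} applies.
\end{proof}

We measure the displacement of a walk in the metric $r$:
\[
\Delta(x,s,h)=\sup_{s\le t\le s+h}r\big(x,\pi^{x,s}(t)\big).
\]
Its moments can then be summed over all sites $x$, which takes care of walks that arrive from far
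away. Let $w(x)=(1+|x|)^{-3}$, and note that for $L\ge1$
\begin{equation}\label{eq:w}
\sum_{x\in\Z_\d}w(x)\le\frac C\d,\qquad \sum_{x\in\Z_\d,\,|x|>L}w(x)\le\frac C{\d L^2}.
\end{equation}

\begin{lem}\label{lem:moment}
For $x\in\Z_\d$, $s\in\R$ and $h\ge\d^2$,
\[
\E\big[r(x,x+\d Y/\s)^4\big]\le C\d^4w(x),\qquad \E\big[\Delta(x,s,h)^4\big]\le Ch^2w(x).
\]
\end{lem}

\begin{proof}
For real $x$ and $y$,
\begin{equation}\label{eq:r}
r(x,y)\le 4|x-y|/(1+|x|).
\end{equation}
Indeed, if $|x-y|\le(1+|x|)/2$ this follows from $\tanh'v\le2/(1+|v|)$, and otherwise from
$r\le2$. The first bound is now immediate. The partial sums $S_k$ of independent copies of $Y$
satisfy $\E[\max_{k\le n}S_k^4]\le C\E[S_n^4]\le Cn^2$ by Doob's inequality. The number $N$ of
steps of the walk during $(s,s+h]$ is independent of their sizes, and $\E[N^2]\le4h^2/\d^4$.
Together with (\ref{eq:r}), this gives the second bound.
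\end{proof}

\chapter{Proof of the Main Result}\label{ch:proof}

We first dispose of the interpolation. Then we bound the oscillation of all walks, prove
convergence for finitely many of them, and show that finitely many suffice.

\section{Compactness and interpolation}

For $T\ge1$, let $J_T$ be the supremum of $r(x,y)$ over the segments that meet $\R\times[-T,T]$,
where $x$ and $y$ are the end sites of the segment.

\begin{lem}\label{lem:interp}
The set $\X_\d$ is almost surely compact. As $\d\to0$, each of $J_T$, $\sup_zd(\k^z,\pi^z)$ and
$d_\h(\X_\d,\G_\d)$ tends to $0$ in probability.
\end{lem}

\begin{proof}
The expected number of segments from site $x$ to site $y$ that meet $\R\times[-T,T]$ is at most
$(2T\d^{-2}+2)\,\P(x+\d Y/\s=y)$. In discrete time this is clear. In continuous time, a ring at
time $-T-v$ counts only if the clock at $y$ is then silent for a time $v$, and
$\int_0^\infty\d^{-2}e^{-v/\d^2}dv=1$. Summing over these segments, we get from
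Lemma~\ref{lem:moment} and (\ref{eq:w})
\begin{equation}\label{eq:J}
\E[J_T^4]\le\E\Big[\sum r(x,y)^4\Big]\le CT\d .
\end{equation}

In particular the sum is almost surely finite for every $T$. For a segment with $x\ne y$ that meets
$[-T,T]^2$, the distance $r(x,y)$ is bounded below in terms of $T$ and $\d$. So there are finitely
many such segments, and the paths have bounded speed inside each such square. The functions
$\tanh\k(t)/(1+|t|)$ are therefore equicontinuous on $[-\infty,\infty]$, and $\X_\d$ is compact by
the Arzel\`a--Ascoli theorem.

At any time $t$, either $\k^z(t)=\pi^z(t)$, or $(\k^z(t),t)$ lies on a segment that has $\pi^z(t)$
as an end site. Thus $r(\k^z(t),\pi^z(t))\le J_T$ for $|t|\le T$. The same bound holds for the
extra path from a ring $(x,s)$ that sends $x$ to $y$, if we compare it with $\pi^{y,s}$ when
$s\le T$ and with $\pi^{x,s}$ when $s>T$. By (\ref{eq:d}), the last two quantities in the lemma are
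at most $2/T+\d^2+J_T$, and $T$ is arbitrary.
\end{proof}

\section{A modulus of continuity for all walks}

Let
\[
\omega_T(h)=\sup\{\Delta(x,s,h):x\in\Z_\d,\ |s|\le T\}.
\]
To bound it we cut the life of each walk into pieces whose lengths roughly double. A piece of
length about $h$ begins at age about $h$. Because of coalescence, a unit square contains only about
$h^{-3/2}$ different such pieces, and each has a displacement with fourth moment of order $h^2$.

\begin{lem}\label{lem:modulus}
For $T\ge1$ and $\d^2\le h\le1$, we have $\|\omega_T(h)\|_4\le CT^{1/4}h^{1/8}$.
\end{lem}

\begin{proof}
Let $h_k=2^k\d^2$, and let $K$ be the largest index with $h_K\le h$. For $0\le k\le K$ put
\[
M_k=\sup\big\{\Delta(y,t,3h_k):t\in h_k\Z,\ |t|\le T+2,\ y\in\xi_t^{h_k}\big\}.
\]
Consider a walk $\pi$ born at a time $s\in[-T,T]$, and let $t_k$ be the multiple of $h_k$ in
$[s+h_k,s+2h_k)$. Then
\[
t_0<s+2\d^2,\qquad 0<t_{k+1}-t_k<3h_k,\qquad t_{K+1}>s+h,\qquad \pi(t_k)\in\xi_{t_k}^{h_k}.
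\]
Cutting $\pi$ at the times $t_k$ shows that
\begin{equation}\label{eq:chain}
\omega_T(h)\le\omega_T(2\d^2)+M_0+\dots+M_K.
\end{equation}

Bound $M_k^4$ by the sum of the fourth powers over $t$ and $y$. Since $\xi_t^{h_k}$ is independent
of $\Delta(y,t,3h_k)$, Lemmas~\ref{lem:density} and~\ref{lem:moment} give
\begin{equation}\label{eq:M}
\E[M_k^4]\le\frac{CT}{h_k}\sum_{y\in\Z_\d}\frac{\d}{\sqrt{h_k}}\,h_k^2\,w(y)\le CT h_k^{1/2}.
\end{equation}

It remains to treat the first term in (\ref{eq:chain}). Given $(x,s)$, let $s'\le s$ be the latest
time that lies in $\d^2\Z$ or is a ring at $x$. Then $\pi^{x,s}$ is a restriction of $\pi^{x,s'}$,
so $\Delta(x,s,2\d^2)\le\Delta(x,s',3\d^2)$. At each site the expected number of such times $s'$ in
$[-T-1,T]$ is at most $CT\d^{-2}$. By the strong Markov property at these times,
\begin{equation}\label{eq:first}
\E[\omega_T(2\d^2)^4]\le CT\d^{-2}\sum_{x\in\Z_\d}\d^4w(x)\le CTh_0^{1/2}.
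\end{equation}
Now take $L^4$ norms in (\ref{eq:chain}) and use $\sum_{k\le K}h_k^{1/8}\le Ch^{1/8}$.
\end{proof}

\section{Verification of $(I_1)$}

\begin{lem}\label{lem:fdd}
For $z_1,\dots,z_m\in\R^2$, the vector $(\k^{z_1},\dots,\k^{z_m})$ converges in law in $\Pi^m$ to
$(W^{z_1},\dots,W^{z_m})$.
\end{lem}

\begin{proof}
Write $z_i=(x_i,s_i)$ and fix a sequence $\d\to0$. By the theorems of Donsker and Skorohod, we can
take independent walks $V^i$ from $([x_i],s_i)$ that converge almost surely, locally uniformly, to
independent Brownian motions $B^i$ from $z_i$. We apply the usual coalescing rule. Let $\pi^1=V^1$,
and let $\pi^i$ follow $V^i$ until it first meets some $\pi^j$ with $j<i$, and follow $\pi^j$
afterwards. Here only meetings at times $\ge s_i\vee s_j$ count. Define $W^i$ from the $B^i$ in the
same way. Then $(\pi^i)$ has the law of $(\pi^{z_i})$, and $(W^i)$ that of $(W^{z_i})$. By
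Lemma~\ref{lem:interp}, it suffices to show that $\pi^i\to W^i$ locally uniformly in probability.
We use induction on $i$, the case $i=1$ being clear.

For $j<i$, let $\tau_\d^j$ be the meeting time of $V^i$ and $\pi^j$, and $\tau^j<\infty$ that of
$B^i$ and $W^j$. We claim that $\tau_\d^j\to\tau^j$ in probability. Fix $h,\eta>0$. On
$[s_i\vee s_j,\tau^j-h]$ the function $|B^i-W^j|$ is bounded away from $0$, so
$\P(\tau^j_\d\le\tau^j-h)\to0$. Next let $\rho$ be the first time $\ge s_i\vee s_j$ at which
$|V^i-\pi^j|\le\eta$. Since $B^i(\tau^j)=W^j(\tau^j)$, we have $\P(\rho\le\tau^j)\to1$. The paths
$V^i$ and $\pi^j$ are independent random walks, so the strong Markov property and
Lemma~\ref{lem:meet} give $\P(\tau_\d^j>\rho+h)\le C\eta/\sqrt h$. As $\eta$ is arbitrary, the claim
follows.

Any subsequence has a further one along which all these convergences are almost sure. Along it,
$\min_j\tau_\d^j\to\tau:=\min_j\tau^j$, and for small $\d$ the walk $\pi^i$ switches from $V^i$ to a
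walk $\pi^j$ with $\tau^j=\tau$. For every such $j$, the continuous path $W^i$ equals $B^i$ up to
time $\tau$ and $W^j$ from then on. Hence $\pi^i\to W^i$ locally uniformly.
\end{proof}

\section{Approximation by finitely many paths}

For a finite set $F\subset\Q^2$, let $\X_\d(F)=\{\k^z:z\in F\}$ and $\W(F)=\{W^z:z\in F\}$.

\begin{lem}\label{lem:finite}
For each $\e\in(0,1)$ there is a finite set $F\subset\Q^2$ such that
\[
\limsup_{\d\to0}\P\big(d_\h(\X_\d,\X_\d(F))>7\e\big)\le3\e.
\]
\end{lem}

\begin{proof}
Let $T=2/\e$. We shall choose, in this order, a rational $h\in(0,\e/3]$ and positive integers $L$
and $1/\eta$, and set
\[
G=\eta\Z\cap[-L,L],\qquad \T=h\Z\cap[-T,T+1],\qquad F=G\times\T .
\]
Let $g(x)$ be a point of $G$ nearest to $x$. We require $r(L-1,\infty)\le\e$ and $\eta\le\e$, and
consider only $\d$ with $\d^2\le h$ and $\d/\s\le\eta$. Then $|x-[g(x)]|\le\eta$ for $|x|\le L$,
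and
\begin{equation}\label{eq:g}
r(x,[g(x)])\le\e\quad\text{for all }x.
\end{equation}
Consider the following three events.
\begin{itemize}
\item[(a)] $\omega_{T+1}(3h)\le\e$.
\item[(b)] For each $t\in\T$, we have $\Delta(x,t,2T)\le\e$ for $x=[\pm L]$ and for all
$x\in\xi^h_t$ with $|x|>L$.
\item[(c)] For each $t\in\T$ and each $x\in\xi_t^h$ with $|x|\le L$, the walks $\pi^{x,t}$ and
$\pi^{g(x),t}$ have merged by time $t+h$.
\end{itemize}
We bound the probability that (a) fails by Lemma~\ref{lem:modulus}. For (b) and (c) we sum over $t$
and $x$, using Lemma~\ref{lem:density} and the independence of $\xi_t^h$ from the walks started at
time $t$. With Lemma~\ref{lem:moment} and (\ref{eq:w}) for (b), and Lemma~\ref{lem:meet} for (c),
the three failure probabilities are at most
\[
\frac{CT\sqrt h}{\e^4},\qquad \frac{C|\T|\,T^2}{\e^4\sqrt h\,L^2},\qquad
C|\T|\,\frac{L}{\sqrt h}\,\frac{\eta}{\sqrt h}.
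\]
Choose $h$, then $L$, then $\eta$, so that each of them is at most $\e$.

Suppose that (a), (b) and (c) occur. We show that for every $\pi\in\G_\d$ there is $z\in F$ such
that the right side of (\ref{eq:d}), for the pair $\pi,\pi^z$, is at most $6\e$. In view of
Lemma~\ref{lem:interp}, this will finish the proof.

Let $\pi$ be born at time $s$. Replacing $\pi$ by the walk from $(\pi(s^T),s^T)$ changes neither
$s^T$ nor the values on $[-T,T]$, so we may assume $|s|\le T$. Let $t$ be the point of $\T$ in
$[s+h,s+2h)$. Then $x=\pi(t)$ belongs to $\xi_t^h$. Take $z=(g(x),t)$. By (\ref{eq:g}),
\[
r(\pi(v),\pi^z(v))\le r(\pi(v),x)+\e+r([g(x)],\pi^z(v)).
\]
For $v\le t+h$ this is at most $2\e+\e+\e$, by (a). For $t+h\le v\le T$ it is at most $3\e$ if
$|x|>L$, by (b), while the left side vanishes if $|x|\le L$, by (c). So the right side of
(\ref{eq:d}) is at most $\e+2h+4\e\le6\e$.
\end{proof}

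\begin{proof}[\bf Proof of the convergence in Theorem~\ref{teo:main}]
Let $\Phi:\h\to[-1,1]$ be $1$-Lipschitz, and take $\e$ and $F$ as in Lemma~\ref{lem:finite}. Since
$\X_\d(F)\subset\X_\d$, the conclusion of that lemma persists when $F$ is enlarged. The web $\W$ is
compact and is the closure of $\{W^z:z\in\Q^2\}$, so we can enlarge $F$ until
$\P(d_\h(\W,\W(F))>\e)\le\e$. By Lemma~\ref{lem:fdd}, $\E[\Phi(\X_\d(F))]\to\E[\Phi(\W(F))]$.
Therefore
\[
\limsup_{\d\to0}\big|\E[\Phi(\X_\d)]-\E[\Phi(\W)]\big|\le(7\e+6\e)+(\e+2\e).
\]
As $\e$ and $\Phi$ are arbitrary, $\X_\d$ converges in distribution to $\W$.
\end{proof}

\section{Verification of $(E_1)$, $(T_1)$ and $(B_1')$}

These conditions played no part in the proof of convergence. We check them because they belong to
the statement in~\cite{Sun}.

\medskip\noindent{\bf Verification of $(E_1)$.} Every subsequential limit has the law of $\W$.

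\medskip\noindent{\bf Verification of $(T_1)$.} Fix $t$ and $u$. Choose $\d_n\to0$ and
$(x_n,t_n)\to(x_0,t_0)$ along which the $\limsup$ in $(T_1)$ is attained. Let $A'$ be the set of
$K\in\h$ containing a path $f$ such that
\[
|f(v)-x_0|\le2u\ \text{ and }\ |f(v')-x_0|\ge16u
\]
for some $s_f\vee(t_0-t)\le v\le v'\le t_0+3t$. This set is closed and contains $A_{t,u}(x_n,t_n)$
for large $n$, so the $\limsup$ is at most $\P(\W\in A')$. The paths of $\W$ are limits of coalescing
continuous paths and hence do not cross. If $\W\in A'$, one of the two Brownian paths from
$(x_0\pm9u,t_0-t)$ must therefore move a distance $7u$ within time $4t$. This has probability
$o(t)$.

\medskip\noindent{\bf Verification of $(B_1')$.} By invariance under lattice translations we may
assume $|a|,|t_0|\le1$. Let $t_1=t_0+\d^2$, with $\d^2\le\beta/4$. A path of $\X_\d$ that visits
$[a-\e,a+\e]\times\{t_0\}$ is a limit of interpolated paths $\k$, born before $t_1$, with
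$|\k(t_0)-a|<2\e$. The walk $\pi$ with which $\k$ was compared in Lemma~\ref{lem:interp} satisfies
\[
r(\k(t_0),\pi(t_1))\le J_2+\omega_2(\d^2).
\]
The right side does not depend on $a$ or $t_0$, and it tends to $0$ in probability. So with
probability tending to $1$, all these walks are in $[a-3\e,a+3\e]$ at time $t_1$. By
Lemma~\ref{lem:meet}, the walks from this interval merge by time $t_0+\beta/2$, except with
probability $C\e/\sqrt\beta$. The merged walk takes another step before time $t_0+\beta$, except with
probability $e^{-\beta/(2\d^2)}$. From that step on, all the paths $\k$ coincide, and so do their
limits. The $\limsup$ in $(B_1')$ is thus at most $C\e/\sqrt\beta$.

\medskip
This completes the proof of Theorem~\ref{teo:main}.

\chapter{Further Results}\label{ch:further}

\section{The exact tail condition}

It is known from~\cite{Sun,BMSV} that the critical moment has order three. Since the metric $r$ is
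bounded, our $L^4$ estimates make sense for every $Y$, and they locate the threshold exactly. We
now drop the assumption $\E[Y^4]<\infty$. The set $\X_\d$ is still compact, because $r^4\le4r^2$ and
(\ref{eq:r}) show that the sum in (\ref{eq:J}) has finite mean.

\begin{teo}\label{teo:sharp}
In both models, $\X_\d$ converges in distribution to $\W$ if and only if
$R^3\,\P(|Y|>R)\to0$ as $R\to\infty$. In particular a finite third moment suffices.
\end{teo}

\begin{proof}
Assume the tail condition. Then
\[
\varphi(R):=\E[1\wedge(Y/R)^4]=R^{-4}\int_0^R4y^3\,\P(|Y|>y)\,dy=o(R^{-3}),
\]
so $\gamma_\d:=\sup_{R\ge1/\d}R^3\varphi(R)$ tends to $0$ with $\d$. We claim that
\begin{equation}\label{eq:trunc}
\E\Big[1\wedge\max_{k\le n}(S_k/R)^4\Big]\le C\big(n^2R^{-4}+n\varphi(R)\big).
\end{equation}
We may assume $n\le R^2$. Replacing each step $Y$ by $Y1_{\{|Y|\le R\}}$ changes the walk with
probability at most $n\varphi(R)$. The truncated step has mean at most $\s^2/R$ in absolute value,
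so the drift contributes at most $C(n/R^2)^4\le Cn^2R^{-4}$. By Doob's inequality, the maximum of
the centered truncated walk has fourth moment at most $C(n^2+nR^4\varphi(R))$. This proves
(\ref{eq:trunc}).

Take $R=(1+|x|)/\d$, and use (\ref{eq:r}) and $r\le2$. In place of Lemma~\ref{lem:moment} we obtain,
for $h\ge\d^2$,
\[
\E\big[r(x,x+\d Y/\s)^4\big]\le C\gamma_\d\d^3w(x),\qquad
\E\big[\Delta(x,s,h)^4\big]\le C(h^2+\gamma_\d\d h)\,w(x).
\]
The fourth moment entered Chapter~\ref{ch:proof} only through Lemma~\ref{lem:moment}, in three
places. First, the bound in (\ref{eq:J}) becomes $CT\gamma_\d$, which still tends to $0$. Second,
the bound in (\ref{eq:M}) becomes $CT(h_k^{1/2}+\gamma_\d2^{-k/2})$, and (\ref{eq:first}) changes in
the same way with $k=0$. Hence
\[
\|\omega_T(h)\|_4\le CT^{1/4}\big(h^{1/8}+\gamma_\d^{1/4}\big),
\]
and the new term vanishes as $\d\to0$. Third, the bound for event (b) in Lemma~\ref{lem:finite} is
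unchanged once $\gamma_\d\le1$. Convergence follows as before.

The converse rests on the obstruction by a single long jump, already noted in~\cite{Sun,BMSV}. If
the tail condition fails, then after a reflection we may assume that $R_n^3\,\P(Y>R_n)\ge c$ for some
$R_n\to\infty$. Let $\d=3\s/R_n$. The number of rings in $[-1,1]\times[0,1]$ that carry a jump larger
than $3$ is binomial or Poisson, with mean bounded away from $0$. The segment of an earliest such
ring lasts for a time $\d^2$, or for an exponential time of mean $\d^2$. So with probability bounded
away from $0$, some path of $\X_\d$ moves from $1$ to $2$ during a subinterval of $[-1,2]$ of length
at most $\d$. On the other hand, the paths belonging to the members of a compact subset of $\h$ form
a compact, and hence equicontinuous, subset of $\Pi$. The laws of $\X_\d$ along this sequence are
therefore not tight, and they do not converge.
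\end{proof}

\begin{rmk}
Freeman and Swart~\cite{FS} have announced work on ``augmented'' Brownian webs as scaling limits of
symmetric nonsimple coalescing walks in discrete time. It may overlap with
Theorem~\ref{teo:sharp}, and we make no claim of priority for the threshold.
\end{rmk}

\end{document}
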